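# Coalescence of high-margin solutions into one wide flat minimum of the binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replica calculations suggest that the wide flat minima of the binary perceptron form when the neighborhoods of high-margin solutions merge. We prove this at small load $\alpha$ and show that the merging produces a single object. For $\alpha\le 1/300$ and every labelling of the random patterns, all solutions of margin at least $51\sqrt\alpha$ lie in one cluster connected by single weight flips. As $\alpha\to0$, a typical solution joins this cluster at a much smaller margin, of order $\alpha/\ln(1/\alpha)$. Below that scale it is enclosed by a shell that contains no solutions. Above it, its local entropy inside the cluster is positive at every distance up to half the number $N$ of weights. The cluster contains a fraction $\exp[-\Theta(\alpha^2/\ln(1/\alpha))N]$ of all solutions. The proofs use a barrier function of the stabilities and make no replica assumption.

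---

Simple algorithms train non-convex neural networks successfully, and the minima they find tend to be flat. The binary perceptron is the standard model in which this can be studied analytically. Its typical solutions are isolated [1, 2], while those found by algorithms belong to rare dense regions [3].

Baldassi, Lauditi, Malatesta, Perugini and Zecchina [4] proposed a structure for these regions. They computed, in the replica-symmetric approximation, the local entropy around a typical solution of margin $\tilde\kappa$. Below a value $\tilde\kappa_{\min}$ they found a shell with no solutions. At larger margins the profile becomes positive, and then monotonic. They concluded that wide flat minima arise by coalescence around high-margin solutions. A local entropy, however, only counts solutions on spheres. It does not show that two solutions are joined by a path, or say how many wide minima there are.

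The closest rigorous work is by Abbe, Li and Sly [5]. They constructed a connected cluster of nearly maximal diameter at small load, and showed that most solutions with excess margin lie in some cluster of linear diameter. They asked whether the wide cluster is unique, and whether different algorithms reach the same one (their Question 2). Gong and Li [6] recently proved that typical solutions are isolated at every load. For the symmetric perceptron, the local entropy at small load was obtained under a concentration assumption [7], and connected solutions have been studied by non-rigorous methods [8]. For spherical weights, a replica analysis predicts a star-shaped solution space [9].

Here we prove the coalescence itself and determine the scale on which it occurs. At small load $\alpha$:

1) One cluster contains every solution whose margin exceeds a constant times $\sqrt\alpha$, however that solution was found. This margin is optimal up to a factor of order $\sqrt{\ln(1/\alpha)}$.

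2) Typical solutions pass from isolated balls to this cluster at a margin of order $\alpha/\ln(1/\alpha)$.

3) The entropy of the cluster falls short of the total entropy by an amount of order $\alpha^2/\ln(1/\alpha)$.

Complete proofs are in the Supplemental Material (SM).

*The model.* The weights are $w\in\{\pm1\}^N$. There are $P=\lfloor\alpha N\rfloor$ independent uniform patterns $\xi^\mu\in\{\pm1\}^N$, with labels $\sigma^\mu=\pm1$. The labels are independent of the patterns unless stated otherwise. The stabilities and the solution sets are
$$\Delta^\mu(w)=\frac{\sigma^\mu\, w\cdot\xi^\mu}{\sqrt N},\qquad S_\kappa=\{w:\Delta^\mu(w)\ge\kappa\ \text{for all }\mu\},\qquad Z_\kappa=|S_\kappa| .$$
We fix $\kappa\in[0,1]$ and call the elements of $S_\kappa$ solutions. The case $\kappa=0$ is zero training error. A *cluster* is a connected component of $S_\kappa$ under single flips.

We write $d_H$ for the Hamming distance, $h(d)=-d\ln d-(1-d)\ln(1-d)$, and
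$$L=\ln(1/\alpha).$$
The limit $N\to\infty$ is taken with all other parameters fixed, and "w.h.p." means with probability tending to one. A property holds for *typical* elements of $S_{\tilde\kappa}$ if w.h.p. it fails on an exponentially small fraction of them.

*Coalescence of high-margin solutions.* Define the *crowding* of a configuration by
$$\mathcal E(w)=\frac1N\sum_{\mu=1}^P\big(\Delta^\mu(w)-\kappa\big)^{-p},\qquad p=2+\frac1{\sqrt{\ln N}},\tag{1}$$
with $\mathcal E=\infty$ unless all stabilities exceed $\kappa$. The *core* is $\mathcal K=\{w:\mathcal E(w)\le 1/2500\}$.

**Theorem 1.** *Let $\alpha\le1/300$. W.h.p. the following holds simultaneously for all $2^P$ labellings. The set $S_{\kappa+51\sqrt\alpha}$ is nonempty and contained in $\mathcal K$. Any two points $w,y\in\mathcal K$ are joined inside $S_\kappa$ by a path of at most $3\,d_H(w,y)$ single flips.*

We denote by $\mathcal C$ the cluster that contains the core. Since the labels are arbitrary, the theorem also covers labels produced by a teacher.

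The path is built greedily. A suitable flip towards $y$ raises the crowding only at second order. A flip chosen among all $N$ weights can lower it at first order. When the crowding is small, one flip of the second kind pays for two of the first. Barrier potentials of this type come from spectral sparsification and discrepancy minimization [10, 11]. The exponent in (1) is slightly above 2 so that every stability stays much farther from the threshold than one flip can move it.

*Isolated balls and the connected phase.* To describe the surroundings of a reference $w$, we count only solutions that belong to $\mathcal C$:
$$\phi_{\mathcal C}(w,d)=\frac1N\ln\big|\{v\in\mathcal C: d_H(w,v)=\lfloor dN\rfloor\}\big| .$$
This is a lower bound on the local entropy studied in [4].

**Theorem 2.** *There are absolute constants $\alpha_0,c,C>0$ with the following property. Let $\alpha\le\alpha_0$ and $\tilde\kappa=\kappa+\delta$, with $0\le\delta\le1$.*

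1. *Let $d>0$ and $\delta\le\sqrt d\le c\alpha/L$. A typical $w\in S_{\tilde\kappa}$ has no solution at distance $\lfloor dN\rfloor$. Its cluster therefore lies in a ball of radius $dN$.*

2. *Let $\delta\ge C\alpha/L$. A typical $w\in S_{\tilde\kappa}$ belongs to $\mathcal C$, and reaches the core in at most $C\alpha LN$ flips. For each fixed $d$ it satisfies*
$$\phi_{\mathcal C}(w,d)+o(1)\ \ge\ \begin{cases} d\ln(\alpha^{1/3}/d), & 0<d\le\alpha^{1/3}/2,\\[2pt] h(d)-C\sqrt\alpha\,L, & \alpha^{1/3}/2\le d\le1/2.\end{cases}$$
*Both lower bounds are positive.*

Thus the threshold $\tilde\kappa_{\min}$ of [4] and the threshold for actual connectivity both have order $\alpha/\ln(1/\alpha)$.

The scale has a simple explanation. A typical solution with excess margin $\delta$ has crowding of order at most $\alpha/\delta$. The best available flips lie about $\sqrt L$ standard deviations into the tail, and they can lower any crowding up to order $L$. The two quantities balance at $\delta\sim\alpha/L$.

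Part 1 rests on the same competition between entropy and nearly violated constraints as the isolation results of [2, 6], and we do not claim that mechanism as new. The main new statement is part 2, which matches it in order.

*Size of the cluster and the worst-case threshold.* The same estimates show how much of the solution space the cluster occupies, and that Theorem 1 cannot be improved by much.

**Theorem 3.** *There are absolute constants $\alpha_0,c,C>0$ such that for $\alpha\le\alpha_0$, w.h.p.:*

1. *The diameter of $\mathcal C$ is at least $(1-C\sqrt\alpha)N$, and*
$$e^{-C\alpha^2N/L}\le |\mathcal C|/Z_\kappa\le e^{-c\alpha^2N/L}.$$

2. *Some solution of margin $\kappa+c\sqrt{\alpha/L}$ lies outside $\mathcal C$.*

There are therefore two distinct scales. For excess margins between $C\alpha/L$ and $c\sqrt{\alpha/L}$, almost all solutions have coalesced, but exponentially rare ones remain trapped.

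*Discussion and conclusions.* At small load, the high-margin solutions of the binary perceptron form one connected structure, through solutions of lower margin. This structure spans nearly the whole hypercube and carries nearly all of the entropy. Every algorithm that attains margin $\kappa+51\sqrt\alpha$ ends in it, which answers the question of [5] for all clusters that contain such a solution.

We do not exclude a second wide cluster made entirely of low-margin solutions. The worst-case threshold is determined only up to a factor of order $\sqrt L$. The proofs do not address the monotonicity of the local entropy, and they do not reach the loads near $0.73$ at which [4] predicts that the dense regions fracture.

---

# SUPPLEMENTAL MATERIAL

We absorb the labels into the patterns and write $\xi_i=(\xi_i^\mu)_\mu\in\{\pm1\}^P$ for the $i$-th column. The norm $|\cdot|$ is Euclidean, and $\theta=1/50$. The constants $c,C>0$ are absolute and may change from line to line. In Secs. II–IV, $\alpha$ is sufficiently small.

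Besides the Efron–Stein, bounded-difference, symmetrization and contraction inequalities [13] and the Berry–Esseen theorem, we use four standard results. In them, $\zeta$ is a uniform sign vector.

- **Khintchine inequality** [12]. $\mathbb E|u\cdot\zeta|\ge|u|/\sqrt2$.
- **Convex concentration** [13]. If $F$ is convex and $\Lambda$-Lipschitz, then $\Pr(|F(\zeta)-\mathbb EF|>r)\le Ce^{-cr^2/\Lambda^2}$.
- **Sudakov minoration** [14]. If $t_1,\dots,t_K$ have mutual distances at least $1$ and entries at most $b$ in absolute value, then $\mathbb E\max_j t_j\cdot\zeta\ge c\min(\sqrt{\ln K},1/b)$.
- **Vapnik–Chervonenkis inequality** [15]. For $N>P+1$ i.i.d. points in $\mathbb R^P$, the probability that the empirical and true measures of some half-space differ by more than $\beta$ is at most $8\,(eN/(P+1))^{P+1}e^{-\beta^2N/32}$.

## I. Paths between configurations of low crowding

### A. The effect of one flip

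For $w$ of finite crowding, put
$$s_\mu=\Delta^\mu(w)-\kappa,\quad \Psi=N\mathcal E,\quad U=\Big(\sum_\mu s_\mu^{-2p-2}\Big)^{1/2},\quad u_\mu=\frac{s_\mu^{-p-1}}U,\quad z_i=w_i\,u\cdot\xi_i .$$
Note that $|u|=1$. In this section the data enter only through
$$\ell=\min_{|u|=1}\frac1N\sum_i|u\cdot\xi_i|,$$
which does not depend on the labels. We write $x_\pm=\max(\pm x,0)$.

**Lemma 1.** *Fix $0<K_1<K_2$ and $\alpha\le1$. The following hold uniformly in the data, in $\kappa\in\mathbb R$, and in $w$ with $\mathcal E(w)\le K_2$.*

*(a) Flipping $w_i$ multiplies every $s_\mu$, and hence $\Psi$ and $U$, by $1+o(1)$. The resulting change of $\Psi$ is at most*
$$\frac{2pU}{\sqrt N}\Big[z_i+(3+o(1))\sum_\mu\frac{u_\mu}{\sqrt N s_\mu}\Big]\ \le\ \frac{2pU}{\sqrt N}\Big[z_i+3\sqrt{\mathcal E}+o(1)\Big].\tag{S1}$$

*(b) If $y\ne w$ and $\mathcal E(y)\le\mathcal E(w)$, then $z_i\le0$ for some $i$ with $w_i\ne y_i$.*

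*(c) If also $\mathcal E(w)\ge K_1$, then*
$$\max_i\,(z_i)_-\ \ge\ \tfrac12\Big(\ell-\frac{\alpha}{\sqrt{\mathcal E}}-\kappa_+\sqrt\alpha\Big)-o(1).$$

*Proof.* (a) We have $s_\mu\ge(K_2N)^{-1/p}$ and $N^{1/2-1/p}=e^{\sqrt{\ln N}/(2p)}\to\infty$. So $\sqrt N s_\mu\to\infty$ uniformly. The flip adds $-2w_i\xi_i^\mu/\sqrt N$ to $s_\mu$, which is a relative change $o(1)$. By Taylor's formula, $\Psi$ changes by at most
$$\frac{2p}{\sqrt N}\sum_\mu s_\mu^{-p-1}w_i\xi_i^\mu+(1+o(1))\frac{2p(p+1)}N\sum_\mu s_\mu^{-p-2}.$$
This is the first expression in (S1). The second follows from Cauchy–Schwarz and the Hölder bound
$$\frac1N\sum_\mu s_\mu^{-2}\le\mathcal E^{2/p}\le\mathcal E+o(1).\tag{S2}$$

(b) By convexity of $s\mapsto s^{-p}$,
$$0\ge\Psi(y)-\Psi(w)\ge pU\,u\cdot\big(\Delta(w)-\Delta(y)\big)=\frac{2pU}{\sqrt N}\sum_{i:\,w_i\ne y_i}z_i .$$

(c) Jensen's inequality gives $U\ge\sqrt P\,(\Psi/P)^{1+1/p}$. Hence the mean of the $z_i$ satisfies
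$$m=\frac{u\cdot\Delta(w)}{\sqrt N}=\frac{\Psi/U+\kappa\sum_\mu u_\mu}{\sqrt N}\le\sqrt\alpha\Big(\frac\alpha{\mathcal E}\Big)^{1/p}+\kappa_+\sqrt\alpha=\frac{\alpha}{\sqrt{\mathcal E}}+\kappa_+\sqrt\alpha+o(1).$$
The mean of the $|z_i|$ is at least $\ell$. So the mean of the $(z_i)_-$ is at least $(\ell-m)/2$. ∎

**Lemma 2.** *W.h.p., $\ell\ge1/\sqrt2-2\sqrt\alpha-o(1)$.*

*Proof.* Let $\epsilon_i$ be independent uniform signs. Symmetrization and contraction give
$$\mathbb E\sup_{|u|=1}\Big[\mathbb E|u\cdot\zeta|-\frac1N\sum_i|u\cdot\xi_i|\Big]\le\frac2N\,\mathbb E\Big|\sum_i\epsilon_i\xi_i\Big|\le2\sqrt\alpha .$$
By the Khintchine inequality, $\mathbb E\ell\ge1/\sqrt2-2\sqrt\alpha$.

Let $u^*$ attain the minimum in $\ell$. Replacing $\xi_i$ by an independent copy $\xi_i'$ increases $\ell$ by at most $|u^*\cdot\xi_i'|/N$, which has second moment $N^{-2}$. Efron–Stein gives $\operatorname{Var}\ell\le1/N$. ∎

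### B. Proof of Theorem 1

We work on the event of Lemma 2, which is the same for all labellings.

*The path.* Let $y\in\mathcal K$, so that $\sqrt{\mathcal E(y)}\le0.02$. Let $w\ne y$ satisfy $\sqrt{\mathcal E(w)}\le0.0202$. We describe a *round* of at most three flips that preserves this last bound and lowers $d_H(w,y)$ by at least one.

If $\sqrt{\mathcal E(w)}\le0.0201$, flip any weight on which $w$ and $y$ differ. By Lemma 1(a) the bound is preserved.

Otherwise make three flips. Throughout them, $\mathcal E$ changes by $o(1)$, so it stays above $\mathcal E(y)$ and the current configuration differs from $y$. The first two flips are chosen by Lemma 1(b): each moves towards $y$ and has $z_i\le0$. The third is chosen by Lemma 1(c). Since $\kappa\le1$ and $\alpha\le1/300$, it has
$$z_i\le-\tfrac12\Big(\frac1{\sqrt2}-3\sqrt\alpha-50\alpha\Big)+o(1)\le-0.183 .$$
The three prefactors in (S1) agree up to $1+o(1)$. The total change of $\Psi$ is therefore at most
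$$\frac{2pU}{\sqrt N}\big[\,9\times0.0202-0.183+o(1)\big]<0 .$$
The distance to $y$ has dropped by at least $2-1=1$.

Every configuration visited has finite crowding, so it is a solution. Repeating the rounds joins any $w\in\mathcal K$ to $y$ in at most $3d_H(w,y)$ flips.

*High margin implies low crowding.* On $S_{\kappa+51\sqrt\alpha}$ we have $\mathcal E\le\alpha(51\sqrt\alpha)^{-p}=51^{-2}+o(1)$. So this set lies in $\mathcal K$.

*Existence.* For each $w$, let $k(w)<\min_\mu\Delta^\mu(w)$ be the unique number for which (1), with $k(w)$ in place of $\kappa$, equals $\alpha/6$. Choose $w$ to maximize $k$. No flip lowers the crowding at threshold $k$, since the new configuration would have a larger $k$. By (S1), $(z_i)_-\le3\sqrt{\alpha/6}+o(1)$ for all $i$. Lemma 1(c) then gives
$$k_+\sqrt\alpha\ge\ell-2\sqrt{6\alpha}-o(1).$$
Hence $k\ge(2\alpha)^{-1/2}-7$. For $\alpha\le1/300$ this exceeds $5$, while $\kappa+51\sqrt\alpha<4$. ∎

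## II. Averages over typical solutions

### A. Adding one pattern

In this section $\Delta(w)=w\cdot\xi/\sqrt N$ denotes the stability of a fresh pattern $\xi$. The second bound of Lemma 3, and Lemma 4, are versions of estimates of Talagrand [16]. We include proofs.

**Lemma 3.** *Let $0<\eta\le1/40$, and let $\nu$ be a probability measure with $\nu(w)\le2^{-N}e^{\eta N}$ for all $w$. Put $q=\nu\{w:\Delta(w)\ge2\}$ and $c_0=1/2000$. For $N$ large,*
$$\Pr(q<c_0)\le Ce^{-c/\eta},\qquad \Pr(q<e^{-t})\le Ce^{-ct}\quad(0\le t\le N/40).$$

*Proof.* For a unit vector $x$, the uniform average of $e^{(x\cdot w)^2/4}$ is at most $\sqrt2$. Jensen's inequality gives
$$\int(x\cdot w)^2d\nu\le4(\eta N+\ln\sqrt2)\le5\eta N .$$
So the convex functions $F_j(\xi)=\int(\Delta(w)-j)_+\,d\nu$, for $j=2,3$, are $\sqrt{5\eta}$-Lipschitz. We have $q\ge F_2-F_3$ and $\mathbb E(F_2-F_3)\ge\Pr(\Delta\ge3)\ge2c_0$. Convex concentration gives the first bound.

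For the second we may assume that $t$ exceeds a large constant. Draw $K=\lfloor e^t\rfloor$ independent samples $w^j$ from $\nu$. The probability that some pair has $w^j\cdot w^k>N/2$ is at most $K^2e^{\eta N-N/8}\le e^{-2t}$.

If no pair does, the vectors $w^j/\sqrt N$ have mutual distances at least 1. Sudakov minoration gives $\mathbb E_\xi\max_j\Delta(w^j)\ge c\sqrt t$. This maximum is convex and 1-Lipschitz in $\xi$, so it is below 2 with probability at most $Ce^{-ct}$. Therefore
$$\tfrac14\Pr(q<e^{-t})\le\mathbb E(1-q)^K=\Pr\big(\max_j\Delta(w^j)<2\big)\le Ce^{-ct}.\qquad∎$$

**Lemma 4.** *There is an absolute constant $C_0$ such that w.h.p. $Z_2\ge2^Ne^{-C_0\alpha N}$.*

*Proof.* Add the patterns one at a time, and let $X_\mu$ be the drop in $\ln Z_2$ at step $\mu$. Set $X_\mu=0$ once the earlier drops sum to more than $C_0P$. Until then, the uniform measure on the remaining configurations satisfies Lemma 3 with $\eta=1/40$.

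Conditionally on the past, $\min(X_\mu,N/40)$ has first and second moments at most an absolute constant $C_1$. Also, $X_\mu>N/40$ has probability at most $Ce^{-cN}$. Take $C_0=2C_1$. A union bound and Chebyshev's inequality for martingales give $\sum_\mu X_\mu\le C_0P$ w.h.p. ∎

### B. Comparing two partition functions

Fix $d\in[0,1/4]$. Let $\pi$ be the uniform probability on pairs $(w,v)$ at distance $n=\lfloor dN\rfloor$. A *weight* is a function $f(a,b)$ with
$$\alpha\,\mathbf 1(a\ge2)\le f(a,b)\le1/\alpha .$$
Its partition function is
$$Y_f=\int\prod_\mu f\big(\Delta^\mu(w),\Delta^\mu(v)\big)\,d\pi .$$
For a probability $\nu$ on such pairs, put $\nu(f)=\int f(\Delta(w),\Delta(v))\,d\nu$. By symmetry, $\bar f=\mathbb E\,\nu(f)$ does not depend on $\nu$. We call $\nu$ *spread* if its $w$-marginal is at most $2^{-N}e^{5\alpha LN}$ everywhere.

**Lemma 5.** *Let $f,g$ be weights. W.h.p.:*

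*(a) If $\mathbf 1(a\ge2)\le g\le f$, then $\ \frac1N\ln(Y_f/Y_g)\le C\alpha(\bar f-\bar g+\alpha^2)$.*

*(b) If $f\le g$, then, with the convention $0/0=0$,*
$$\frac1N\ln\frac{Y_f}{Y_g}\le-\alpha\inf_{\nu\ \mathrm{spread}}\mathbb E\,\frac{\nu(g-f)}{\nu(g)}+o(1).$$

*Proof.* Let $Y$ be a partition function in which each pattern carries either weight $f$ or weight $g$. Put $\ln_*Y=\max(\ln Y,-3LP)$. Always $\ln_*Y\le LP$. On the event $G$ of Lemma 4 we have $Y\ge\alpha^Pe^{-C_0\alpha N}\ge e^{-2LP}$, so the truncation is inactive there.

Let $Y'$ be $Y$ with the factor of pattern $\mu$ removed. If $Y'<e^{-4LP}$, then $\ln_*Y=\ln_*Y'$. Otherwise the normalized integrand of $Y'$ defines a measure $\nu$ with density at most $e^{5LP}$ relative to $\pi$. This measure is spread and independent of $\xi^\mu$. Let $q$ be as in Lemma 3 for its $w$-marginal, with $\xi=\xi^\mu$. Then $\alpha q\le Y/Y'\le1/\alpha$. Since $4LP\le N/40$,
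$$|\ln_*Y-\ln_*Y'|\le L+\min\big(\ln(1/q),\,N/40\big).$$
By Lemma 3, this difference has second moment at most $CL^2$, conditionally on the other patterns. Efron–Stein gives $\operatorname{Var}\ln_*Y\le CL^2P$. It therefore suffices to bound $\mathbb E\ln_*Y_f-\mathbb E\ln_*Y_g$.

Replace $g$ by $f$ one pattern at a time, and let $D$ be the change of $\ln_*Y$ in one step. Then $D=0$ if $Y'<e^{-4LP}$, and the conditional second moment of $D$ is at most $CL^2$.

In case (a), on $\{q\ge c_0\}$ we have
$$D\le\ln\frac{\nu(f)}{\nu(g)}\le\frac{\nu(f-g)}{c_0}.$$
By Cauchy–Schwarz and Lemma 3 with $\eta=5\alpha L$, the event $\{q<c_0\}$ contributes at most $CLe^{-c/(\alpha L)}\le\alpha^2$ to the mean. So $\mathbb ED\le(\bar f-\bar g)/c_0+\alpha^2$.

In case (b), $D\le0$ always. On $G$ we have $Y'\ge e^{-4LP}$ and $D=\ln(1-R)\le-R$, where $R=\nu(g-f)/\nu(g)\in[0,1]$. So $\mathbb ED\le-\inf_\nu\mathbb ER+2\Pr(G^c)$.

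Summing over the $P$ steps proves both claims. ∎

### C. Crowding of typical solutions

**Lemma 6.** *Let $\alpha^2\le\delta\le1$ and $\tilde\kappa=\kappa+\delta$. Typical elements of $S_{\tilde\kappa}$ have $\mathcal E\le C\alpha/\delta$. Moreover, w.h.p. $Z_\kappa\le e^{C\alpha\delta N}Z_{\tilde\kappa}$.*

*Proof.* Apply Lemma 5(a) with $d=0$, $g=\mathbf 1(a\ge\tilde\kappa)$ and $f=g\,e^{\delta^2/(a-\kappa)^2}$. By the central limit theorem and the bound $e^x-1\le2x$ on $[0,1]$,
$$\bar f-\bar g\le\frac2{\sqrt{2\pi}}\int_\delta^\infty\frac{\delta^2}{s^2}\,ds+o(1)\le\delta .$$
So w.h.p. the average of $\exp(\delta^2\sum_\mu s_\mu^{-2})$ over $S_{\tilde\kappa}$ is at most $e^{C\alpha\delta N}$. By Markov's inequality, typical elements have $\sum_\mu s_\mu^{-2}\le2C\alpha N/\delta$. On $S_{\tilde\kappa}$ we have $s_\mu^{-p}\le\delta^{2-p}s_\mu^{-2}=(1+o(1))s_\mu^{-2}$, which gives the first claim.

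For the second, use the same $g$ and $f=\mathbf 1(a\ge\kappa)$. Again $\bar f-\bar g\le\delta$. ∎

## III. The connected phase

We prove part 2 of Theorem 2. Put $\beta=\alpha^{1/3}$.

### A. Reaching the core

Call $w$ *balanced* if every closed half-space $A\subset\mathbb R^P$ satisfies
$$\frac1N\,|\{i:w_i\xi_i\in A\}|\ge\Pr(\zeta\in A)-\beta .$$
For fixed $w$, the vectors $w_i\xi_i$ are independent and uniform. Since $\beta^2\gg\alpha L$, the Vapnik–Chervonenkis inequality shows that $w$ is unbalanced with probability at most $e^{-\beta^2N/40}$. So w.h.p. at most $2^Ne^{-\beta^2N/50}$ configurations are unbalanced.

Since $\tilde\kappa\le2$, Lemma 4 gives $Z_{\tilde\kappa}\ge2^Ne^{-C_0\alpha N}$. Typical elements of $S_{\tilde\kappa}$ are therefore balanced. By Lemma 6, they also satisfy $\mathcal E\le L/60$ when $\delta\ge C\alpha/L$ with $C$ large enough.

**Lemma 7.** *Let $w$ be balanced. Let $w'$ differ from $w$ in at most $\beta N$ weights, and suppose $\mathcal E(w')\le L/60$. Then there are at least $\beta N$ indices $i$ with $w_i'=w_i$ whose flip lowers $\Psi(w')$ by at least $\frac3N\sum_\mu s_\mu^{-p-2}$, where $s_\mu=\Delta^\mu(w')-\kappa$.*

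*Proof.* Evaluate $u$ and $z_i$ at $w'$, and put $\lambda_\mu=4/(\sqrt Ns_\mu)$. Then $\max_\mu\lambda_\mu=o(1)$, and (S2) gives $|\lambda|^2\le0.27L$. Consider the half-space
$$A=\{\zeta:u\cdot(\zeta+\lambda)\le0\}.$$

Let $Q$ be the product measure on $\{\pm1\}^P$ with means $-\lambda_\mu$. Under $Q$, the variable $X=u\cdot(\zeta+\lambda)$ is centered, with $\mathbb E_QX^2\ge3/4$ and $\mathbb E_QX^4\le C$. Hence
$$Q(A)\ge\frac{(\mathbb E_QX^2)^2}{4\,\mathbb E_QX^4}\ge c .$$
The density of $Q$ relative to the uniform measure has second moment $\prod_\mu(1+\lambda_\mu^2)$. By Cauchy–Schwarz,
$$\Pr(\zeta\in A)\ge Q(A)^2e^{-|\lambda|^2}\ge c^2\alpha^{0.27}\ge3\beta .$$

Since $w$ is balanced, at least $2\beta N$ indices have $w_i\xi_i\in A$. At least $\beta N$ of these have $w_i'=w_i$. For them, $z_i\le-4\sum_\mu u_\mu/(\sqrt Ns_\mu)$. By the first expression in (S1), the flip changes $\Psi$ by at most
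$$-(1-o(1))\frac{2p}N\sum_\mu s_\mu^{-p-2}.\qquad∎$$

Start from a typical $w$ and apply Lemma 7 repeatedly. The crowding decreases, so the lemma remains applicable for $\beta N$ steps. While $\mathcal E>\theta^2$, Jensen's inequality gives
$$\sum_\mu s_\mu^{-p-2}\ge P(\Psi/P)^{1+2/p}\ge(1-o(1))\,\theta^4N/\alpha .$$
Each flip then lowers $\Psi$ by at least $2\theta^4/\alpha$. Initially $\Psi\le LN/60$, so the path enters the core within $C\alpha LN\le\beta N$ flips. Thus $w\in\mathcal C$. We denote the entry point by $w^*$.

### B. Local entropy at short distances

Let $n=\lfloor dN\rfloor\le\beta N$. Lemma 7 yields at least $(\beta N)^n$ sequences of $n$ distinct flips that start at $w$ and stay in $\mathcal C$. Each endpoint arises from at most $n!\le n^n$ sequences. Hence $\phi_{\mathcal C}(w,d)\ge d\ln(\beta/d)-o(1)$.

### C. Local entropy at long distances

On $S_2$ every $s_\mu\ge1$, so $\mathcal E\le\alpha\le\theta^2$. By Lemma 4, the core has uniform measure at least $e^{-C_0\alpha N}$.

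Put $r=\lceil2\sqrt{C_0\alpha}\,N\rceil$, and let $B$ be the set of configurations at distance more than $r$ from $\mathcal K$. The bounded-difference inequality, applied to the distance from $\mathcal K$, shows that $B$ has measure at most $e^{-2C_0\alpha N}$. In particular $-\mathcal K\not\subset B$, and so
$$\operatorname{diam}\mathcal C\ge N-r.\tag{S3}$$

Let $\beta/2\le d\le1/2$ and $n=\lfloor dN\rfloor$, so that $n\ge r$. Consider those $w$ for which $B$ contains more than half of the sphere of radius $n+r$ about $w$. By Markov's inequality they have measure at most $2e^{-2C_0\alpha N}$. By Lemma 4, a typical $w\in S_{\tilde\kappa}$ is not among them.

Take such a typical $w$, and note that $d_H(w,w^*)\le r$. Let $v\notin B$ lie on the sphere of radius $n+r$, and choose $y\in\mathcal K$ within distance $r$ of $v$. Then
$$d_H(y,w)\ge n,\qquad d_H(y,w^*)\le n+3r .$$
Follow the path of Sec. I B from $y$ to $w^*$. After at most $4r$ rounds it is within $n-r$ of $w^*$, hence within $n$ of $w$. It has therefore crossed the sphere of radius $n$ about $w$, at a point of $\mathcal C$ within $13r$ of $v$.

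A ball of radius $13r$ contains at most $e^{Nh(13r/N)}$ configurations. Consequently
$$e^{N\phi_{\mathcal C}(w,d)}\ge\frac12\binom N{n+r}e^{-Nh(13r/N)},$$
which gives $\phi_{\mathcal C}(w,d)\ge h(d)-C\sqrt\alpha\,L-o(1)$. This bound is positive because $h(\beta/2)\gg\sqrt\alpha\,L$. Part 2 of Theorem 2 is proved. ∎

## IV. Empty shells and the size of the cluster

Let $0<d\le1/4$, $n=\lfloor dN\rfloor$ and $0\le\delta\le\sqrt d$. For $w,v$ at distance $n$, the pair $(\Delta(w),\Delta(v))$ converges in law to
$$\big(a,\ (1-2d)a+2\sqrt{d(1-d)}\,z\big),$$
where $a$ and $z$ are independent standard Gaussians. If $\tilde\kappa\le a\le\tilde\kappa+\sqrt d$ and $z<-2$, the second coordinate is below $\kappa$. So there is an absolute $c_1>0$ such that, for large $N$,
$$\Pr\big(\tilde\kappa\le\Delta(w)\le\tilde\kappa+\sqrt d,\ \ \Delta(v)<\kappa\big)\ge2c_1\sqrt d .\tag{S4}$$

Let $g=g(a)\ge\mathbf 1(a\ge2)$ be a weight, and put $f=g\,\alpha^{\mathbf 1(b<\kappa)}$, which is also a weight. Draw $w$ with probability proportional to $\prod_\mu g(\Delta^\mu(w))$. The probability $\rho$ that $w$ has a solution at distance $n$ satisfies
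$$\rho\le\binom Nn\frac{Y_f}{Y_g}\le e^{Nd\ln(e/d)}\,\frac{Y_f}{Y_g}.\tag{S5}$$

### A. Proof of part 1 of Theorem 2

Take $g=\mathbf 1(a\ge\tilde\kappa)$, so that $w$ is uniform on $S_{\tilde\kappa}$. Since $\nu(g)\le1$, (S4) shows that the infimum in Lemma 5(b) is at least $\bar g-\bar f\ge c_1\sqrt d$.

If $\sqrt d\le c\alpha/L$, then $\sqrt d\,\ln(e/d)\le3c\alpha$. Choosing $c\le c_1/9$ in (S5) gives, w.h.p.,
$$\rho\le e^{-c_1\alpha\sqrt d\,N/2}.\tag{S6}$$
A single-flip path cannot cross an empty sphere, so the cluster of a typical $w$ lies inside it. ∎

### B. Proof of Theorem 3

*Part 1.* The diameter bound is (S3).

For the lower bound on the size, take $\delta=C\alpha/L$ as in part 2 of Theorem 2. With Lemma 6, this gives
$$|\mathcal C|\ge\tfrac12Z_{\kappa+\delta}\ge e^{-C'\alpha^2N/L}Z_\kappa .$$

For the upper bound, take $\delta=0$ and $\sqrt d=c\alpha/L$. The cluster $\mathcal C$ is connected and has diameter greater than $2n$. So each of its points has a solution at distance exactly $n$, and (S6) bounds $|\mathcal C|/Z_\kappa$.

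*Part 2.* Take $\delta=\sqrt d=c\sqrt{\alpha/L}$. We favor solutions with many stabilities just above $\tilde\kappa$ by choosing
$$g(a)=\mathbf 1(a\ge\tilde\kappa)+\delta^{-1}\,\mathbf 1(\tilde\kappa\le a\le\tilde\kappa+\delta).$$
This is a weight for small $\alpha$, and (S4) gives $\bar g-\bar f\ge c_1$.

Let $w,w'$ be independent samples from the $w$-marginal of a spread measure $\nu$. They satisfy $|w\cdot w'|\le N/2$ except with probability at most $2e^{5\alpha LN-N/8}$. A pair of standard Gaussians with correlation at most $1/2$ in absolute value has uniformly bounded density. The two-dimensional Berry–Esseen theorem therefore gives $\mathbb E\,\nu(g)^2\le C$ for large $N$, with $C$ independent of $\delta$ and $\nu$. By Cauchy–Schwarz,
$$\mathbb E\,\frac{\nu(g-f)}{\nu(g)}\ge\frac{(\bar g-\bar f)^2}{\mathbb E[\nu(g-f)\,\nu(g)]}\ge\frac{c_1^2}{C}=:c_2 .$$

For small $\alpha$ we have $d\ln(e/d)\le2c^2\alpha$. Choose $c^2\le c_2/4$. Then Lemma 5(b) and (S5) give $\rho<1$ w.h.p. The sampling measure is supported on $S_{\tilde\kappa}$, so some $w\in S_{\tilde\kappa}$ has no solution at distance $n$. Its cluster has diameter less than $2n$, and by (S3) it is not $\mathcal C$. ∎
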